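\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Generic Intersection Theorem\\ for Difference Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of W.~Li and Y.-H.~Li states that cutting an irreducible difference variety of positive dimension by a generic difference hypersurface of order $s$ preserves irreducibility, lowers the dimension by one and raises the order by $s$. In this paper, the theorem is proved by adding $1$ to a generic coefficient and counting transcendence degrees. The proof needs no characteristic sets and is valid over every ordinary difference field. The same device gives the order of the difference Chow form over an inversive field.
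\end{abstract}

\section{Introduction}

In the difference algebra of Ritt and Cohn \cite{Cohn}, the size of an irreducible variety is measured by two numbers. Roughly, the dimension counts the arbitrary sequences in a general solution, and the order counts the initial values that remain free. A basic question is how these numbers change when a generic equation is added.

For algebraic varieties the answer is classical \cite{HP}. For ordinary differential varieties it was found by Gao, Li and Yuan \cite{GLY}, who built the differential Chow form on it. W.~Li and Y.-H.~Li \cite[Theorem 5.5]{LL} then proved the difference version: a generic equation of order $s$ turns a reflexive prime difference ideal of dimension $d>0$ and order $h$ into one of dimension $d-1$ and order $h+s$. They obtain the dimension by specialization and bound the order from above and from below by two separate arguments. These use relative orders, characteristic sets under several rankings, and two changes of variables.

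The closest methods to ours come from the partial differential case in characteristic zero. There Freitag \cite{Freitag} and W.~Li \cite[Theorem 3.2]{Li} compute the dimension polynomial of the intersection by subtracting the number of derivatives of the new equation that have order at most $t$. Li's proof also simplifies that of \cite{GLY}. The difficulty in this approach is to show that the remaining derivatives impose no further condition in order at most $t$. Freitag does so by proving that a sequence of algebraic varieties is a prolongation sequence, and Li by determining generators for the truncations of the new ideal. In the difference setting, Hrushovski \cite[Section 4.4]{Hr} sketches a use of generic hyperplane sections to study the growth of dimensions.

In this paper, we give a short proof of the theorem of Li and Li. Two ingredients are taken from earlier work. One is the classical construction of a generic zero by solving the equation for its constant term, which is used in \cite{GLY,LL,Freitag,Li}. The other is the plan of counting at each order $t$, as in \cite{Freitag,Li}. Our contribution is Lemma~\ref{le-key}. If $\xi$ is a generic zero of the given ideal and $\zeta$ is the resulting value of the constant term, the lemma says that the $k$-th transform of $\zeta$ is transcendental over the other coefficients together with all transforms of $\xi$ of order less than $k+s$. Its proof is the familiar field-theoretic trick of varying one coefficient of a linear form and subtracting.

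This shortens the argument in three ways. First, the one lemma shows both that the intersection is nonempty and that the higher transforms of the equation do not affect the count. So no specialization lemma is needed, and no truncated ideal or variety has to be described. Second, the dimension and the order come from a single equality. Third, no ranking or reduction occurs. The only result of difference algebra that we quote is the existence of the dimension polynomial, which is needed to define the order.

Section 2 fixes the notation. Section 3 contains the whole proof of the intersection theorem. Section 4 applies the same device to the difference Chow form, and Section 5 concludes.

\section{Preliminaries}

This section recalls the definitions needed to state the theorem. General references are \cite{Cohn,Levin}.

\subsection{Difference ideals and generic zeros}

Let $\F$ be a difference field, that is, a field with an endomorphism $\sigma$. Its characteristic is arbitrary. It is called \emph{inversive} if $\sigma$ is onto, which we do not assume before Section 4. For an element or a tuple $a$, write $a^{(k)}=\sigma^k(a)$ and $a^{[t]}=(a,a^{(1)},\ldots,a^{(t)})$, with $a^{[-1]}$ empty. The ring and the field generated over $\F$ by all transforms of $a$ are $\F\{a\}$ and $\F\langle a\rangle$. Elements whose transforms are algebraically independent over $\F$ are \emph{difference indeterminates} over $\F$.

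Let $\Y=(y_1,\ldots,y_n)$ be difference indeterminates. For $S\subset\F\{\Y\}$, the ideal generated by all transforms of the elements of $S$ is denoted by $[S]$. A \emph{reflexive prime difference ideal} is a prime ideal $\I$ of $\F\{\Y\}$ with $\sigma^{-1}(\I)=\I$. A tuple $\xi$ in a difference overfield of $\F$ is a \emph{generic zero} of $\I$ if $\I=\{f\mid f(\xi)=0\}$. An ideal with a generic zero is reflexive and prime, because $\sigma$ is injective on a field. Conversely, if $\I$ is reflexive and prime, the image of $\Y$ in the fraction field of $\F\{\Y\}/\I$ is a generic zero. Irreducible difference varieties are the solution sets of these ideals.

\subsection{Dimension and order}

For a reflexive prime difference ideal $\I$ with generic zero $\xi$, put
\[
H_\I(t)=\trdeg\F(\xi^{[t]})/\F .
\]
By the theorem on difference dimension polynomials \cite{KLMP,Levin}, there are integers $d,h\geq0$ such that
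\begin{equation}\label{eq-dimpol}
H_\I(t)=d(t+1)+h\quad\text{for all large }t,
\end{equation}
and $d$ is the transformal transcendence degree of $\F\langle\xi\rangle$ over $\F$. The numbers $d$ and $h$ are the \emph{dimension} and the \emph{order} of $\I$ and of its variety.

We also use an elementary fact about ordinary fields $E\subset G$. If a set $Z$ is algebraically independent over $G$, then
\begin{equation}\label{eq-free}
\trdeg G(Z)/E(Z)=\trdeg G/E,
\end{equation}
since a transcendence basis of $G/E$ is also one of $G(Z)/E(Z)$.

\section{Intersection with a generic difference hypersurface}

In this section, we prove one lemma and deduce the intersection theorem from it.

\begin{definition}
Let $s\geq0$ and $r\geq1$, and let $M_1,\ldots,M_N$ be the monomials in $\Y^{[s]}$ of degrees $1,\ldots,r$. The \emph{generic difference polynomial} of order $s$ and degree $r$ is
\[
\PP=u_0+u_1M_1+\cdots+u_NM_N,
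\]
where $\bu=(u_0,\ldots,u_N)$ are new difference indeterminates. Its solution set is a \emph{generic difference hypersurface}.
\end{definition}

Number the monomials so that $M_j=y_j^{(s)}$ for $j=1,\ldots,n$. Let $\I\subset\F\{\Y\}$ be a reflexive prime difference ideal of dimension $d>0$ with generic zero $\xi$. Adjoin $\bv=(u_1,\ldots,u_N)$ to $\F\langle\xi\rangle$ as difference indeterminates, and call the resulting field $L$. Inside $L$, put
\[
K=\F\langle\bv\rangle,\qquad L_t=K(\xi^{[t]})\quad(t\geq-1),\qquad \zeta=-\sum_{i=1}^N u_iM_i(\xi).
\]
By (\ref{eq-free}), $\trdeg L_t/K=H_\I(t)$.

\begin{lemma}\label{le-key}
For every $k\geq0$, the element $\zeta^{(k)}$ lies in $L_{k+s}$ and is transcendental over $L_{k+s-1}$.
\end{lemma}

\begin{proof}
Put $m=k+s$. We have $\zeta^{(k)}=-\sum_i u_i^{(k)}\sigma^k(M_i(\xi))\in L_m$. For $1\leq j\leq n$, let $\tau_j$ be the field automorphism of $L$ over $\F\langle\xi\rangle$ that sends $u_j^{(k)}$ to $u_j^{(k)}+1$ and fixes all the other $u_i^{(l)}$. (It is not required to commute with $\sigma$.) It maps $L_{m-1}$ onto itself, and
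\[
\zeta^{(k)}-\tau_j(\zeta^{(k)})=\xi_j^{(m)} .
\]
Suppose $\zeta^{(k)}$ is algebraic over $L_{m-1}$. Then so is $\tau_j(\zeta^{(k)})$, and hence so is $\xi_j^{(m)}$, for every $j$. Applying powers of $\sigma$, we find that $L_t$ is algebraic over $L_{t-1}$ for all $t\geq m$. So $H_\I$ is bounded, which contradicts $d>0$.
\end{proof}

The main theorem now follows by counting.

\begin{theorem}\label{th-main}
Let $\I\subset\F\{\Y\}$ be a reflexive prime difference ideal of dimension $d>0$ and order $h$, and let $\PP$ be a generic difference polynomial of order $s$ with coefficients $\bu$. Then the difference ideal $\J=[\I,\PP]$ of $\F\langle\bu\rangle\{\Y\}$ is reflexive and prime, and
\[
H_\J(t)=H_\I(t)-(t-s+1)\qquad\text{for every }t\geq s.
\]
In particular, $\J$ has dimension $d-1$ and order $h+s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le-key}, each $\zeta^{(k)}$ is transcendental over the field $L_{k+s-1}$, which contains $K$ and $\zeta^{[k-1]}$. If $k>t-s$, this field also contains $L_t$. Hence
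\begin{itemize}
\item[(a)] $\zeta,\zeta^{(1)},\zeta^{(2)},\ldots$ are algebraically independent over $K$;
\item[(b)] for $t\geq s$, the set $Z_t=\{\zeta^{(k)}\mid k>t-s\}$ is algebraically independent over $L_t$.
\end{itemize}

By (a), we may identify the difference field $\F\langle\bu\rangle=K\langle u_0\rangle$ with $K\langle\zeta\rangle\subset L$ by sending $u_0$ to $\zeta$. Then every element of $\J$ vanishes at $\xi$. Conversely, let $f\in\F\langle\bu\rangle\{\Y\}$ vanish at $\xi$. After clearing denominators, we may assume $f\in\F\{\bu,\Y\}$. Substituting $-\sum_{i\geq1}u_iM_i$ for $u_0$, and likewise for the transforms, gives $g\in\F\{\bv,\Y\}$ with $f\equiv g$ modulo $[\PP]$. Thus $g$ vanishes at $\xi$. The transforms of $\bv$ are algebraically independent over $\F\langle\xi\rangle$, so each coefficient of $g$, as a polynomial in them, vanishes at $\xi$ and lies in $\I$. Hence $f\in\J$. Therefore $\xi$ is a generic zero of $\J$, and $\J$ is reflexive and prime.

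Now let $t\geq s$ and $E=K(\zeta^{[t-s]})\subset L_t$. Then $K\langle\zeta\rangle=E(Z_t)$ and $K\langle\zeta\rangle(\xi^{[t]})=L_t(Z_t)$. Using (b) with (\ref{eq-free}), and then (a), we obtain
\[
H_\J(t)=\trdeg L_t(Z_t)/E(Z_t)=\trdeg L_t/E=H_\I(t)-(t-s+1).
\]
For large $t$ this equals $(d-1)(t+1)+h+s$.
\end{proof}

In geometric terms, if $V$ is the variety of $\I$, then its intersection with the hypersurface $\PP=0$ is the variety of $\J$. So the intersection is irreducible over $\F\langle\bu\rangle$, of dimension $d-1$ and order $h+s$. The case $s=0$, $r=1$ is the hyperplane theorem \cite[Theorem 4.4]{LL}. We also recover \cite[Theorem 5.6]{LL}.

\begin{cor}
Let $\PP_1,\ldots,\PP_q$ $(q\leq n)$ be generic difference polynomials of orders $s_1,\ldots,s_q$ with independent coefficients. Over the difference field generated by $\F$ and these coefficients, $[\PP_1,\ldots,\PP_q]$ is reflexive and prime, of dimension $n-q$ and order $s_1+\cdots+s_q$.
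\end{cor}

\begin{proof}
The zero ideal has dimension $n$ and order $0$. Apply Theorem~\ref{th-main} $q$ times.
\end{proof}

\begin{remark}
The proof uses only that the $M_i$ lie in $\F[\Y^{[s]}]$ and include $y_1^{(s)},\ldots,y_n^{(s)}$. So Theorem~\ref{th-main} holds for every such family $M_1,\ldots,M_N$. Compare the quasi-generic differential polynomials of \cite{Li}.
\end{remark}

\section{Order and homogeneity of the difference Chow form}

The proof of the intersection theorem is complete. In this section, we show that the same automorphisms lead to the two principal properties of the difference Chow form \cite[Theorems 6.13 and 6.16]{LL}. Here $\F$ is assumed inversive. Example~\ref{ex-inv} shows that the order formula needs this assumption.

\subsection{The Chow ideal and the Chow form}

Let $\I$ be a reflexive prime difference ideal of dimension $d\geq0$ and order $h$, with generic zero $\xi$. Take $d+1$ generic linear polynomials $\PP_i=u_{i0}+\sum_{j=1}^nu_{ij}y_j$ $(0\leq i\leq d)$ with independent coefficient vectors $\bu_i$. Following \cite{LL}, the \emph{Chow ideal} of $\I$ is
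\[
\CC=[\I,\PP_0,\ldots,\PP_d]\cap\F\{\bu_0,\ldots,\bu_d\},
\]
where the bracket is formed in $\F\{\bu_0,\ldots,\bu_d,\Y\}$.

Let $\bv$ now consist of all $u_{ij}$ with $j\geq1$, and define $L$, $K$ and $L_t$ as before. Put
\[
\zeta_i=-\sum_{j=1}^nu_{ij}\xi_j,\qquad \zeta=(\zeta_0,\ldots,\zeta_d),\qquad A_t=K(\zeta^{[t]})\subset L_t .
\]
The substitution in the proof of Theorem~\ref{th-main}, made for each $u_{i0}$, shows that $\CC$ consists of the polynomials that vanish at $(u_{00},\ldots,u_{d0})=\zeta$.

The \emph{Chow form} is an irreducible element of lowest rank in $\CC$. The definition in \cite{LL} allows any ranking. We choose one that places the transforms of $\bv$ below those of the $u_{i0}$ and compares the latter by order first. So the Chow form lies in the first of the rings
\[
R_t=\F\{\bv\}[u_{00}^{[t]},\ldots,u_{d0}^{[t]}]\qquad(t\geq-1)
\]
that contains a nonzero element of $\CC$.

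\subsection{The two properties}

\begin{lemma}\label{le-chow}
The number $\delta_t=\trdeg A_t/A_{t-1}$ equals $d+1$ for $0\leq t<h$ and equals $d$ for $t\geq h$.
\end{lemma}

\begin{proof}
Applying $\sigma$ to algebraic relations gives $d+1\geq\delta_0\geq\delta_1\geq\cdots$. So it suffices to show that $\delta_0+\cdots+\delta_t=d(t+1)+h$ for large $t$, that is, that $L_t$ is algebraic over $A_t$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $B$ be $A_{k-1}$ or $K(\xi^{(k+1)},\ldots,\xi^{(t)})$. If $\zeta_0^{(k)},\ldots,\zeta_d^{(k)}$ are algebraically dependent over $B$, then $\xi^{(k)}$ is algebraic over $B(\zeta^{(k)})$.
\end{itemize}
Indeed, some $\zeta_i^{(k)}$ is algebraic over $B'=B(\zeta_l^{(k)}:l\neq i)$. The automorphism $u_{ij}^{(k)}\mapsto u_{ij}^{(k)}+1$ maps $B'$ onto itself and sends $\zeta_i^{(k)}$ to $\zeta_i^{(k)}-\xi_j^{(k)}$. So each $\xi_j^{(k)}$ is algebraic over $B'$.

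Since $A_t\subset L_t$, formula (\ref{eq-dimpol}) gives an $m$ with $\delta_m\leq d$. Let $t$ be large. For $m\leq k\leq t$, $(*)$ with $B=A_{k-1}$ shows that $\xi^{(k)}$ is algebraic over $A_t$.

For $k<m$ we use descending induction, with $B=K(\xi^{(k+1)},\ldots,\xi^{(t)})$. Since $\F$ is inversive, $\sigma^k$ maps the extension $\F(\xi^{[t-k]})/\F$ isomorphically onto $\F(\xi^{(k)},\ldots,\xi^{(t)})/\F$, and likewise for $k+1$. By (\ref{eq-free}),
\[
\trdeg B(\xi^{(k)})/B=H_\I(t-k)-H_\I(t-k-1)=d .
\]
The $d+1$ elements $\zeta_i^{(k)}$ of $B(\xi^{(k)})$ are therefore dependent over $B$. By $(*)$ and the induction hypothesis, $\xi^{(k)}$ is algebraic over $A_t$.
\end{proof}

\begin{theorem}\label{th-chow}
Over an inversive difference field, the Chow form $F$ of $\I$ has order $h$ in each $u_{i0}$. It is transformally homogeneous in each $\bu_i$: replacing $\bu_i$ by $\lambda\bu_i$, for a new difference indeterminate $\lambda$, multiplies $F$ by a monomial in the transforms of $\lambda$.
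\end{theorem}

\begin{proof}
By Lemma~\ref{le-chow}, $\CC\cap R_{h-1}=0$, and the $(d+1)(h+1)$ elements $\zeta^{[h]}$ have transcendence degree $(d+1)(h+1)-1$ over $K$. So $\CC\cap R_h$ is a prime of height one in the factorial ring $R_h$. It is therefore principal, and $F$ generates it. Since $F\notin R_{h-1}$, some $u_{i0}^{(h)}$ occurs in $F$. Permuting the $\bu_i$ preserves $\CC\cap R_h$, so every $u_{i0}^{(h)}$ occurs.

Fix $i$ and $k$. Give degree $1$ to the entries of $\bu_i^{(k)}$ and degree $0$ to all other variables. The ideal $[\I,\PP_0,\ldots,\PP_d]$ has homogeneous generators. Hence $\CC\cap R_h$ is homogeneous, and so is its generator $F$, say of degree $r_k$. Replacing $\bu_i$ by $\lambda\bu_i$ thus multiplies $F$ by $\prod_k(\lambda^{(k)})^{r_k}$.
\end{proof}

Inversiveness is not listed among the hypotheses of \cite[Theorem 6.13]{LL}, although negative powers of $\sigma$ are used in the proof of \cite[Lemma 6.8]{LL}. It cannot be omitted.

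\begin{example}\label{ex-inv}
Let $\xi_1,\xi_2$ be difference indeterminates over $\mathbb{Q}$, and let $\F=\mathbb{Q}\langle\xi_1^{(1)},\xi_2^{(1)}\rangle$. The ideal $\I\subset\F\{y_1,y_2\}$ with generic zero $(\xi_1,\xi_2)$ has $H_\I(t)=2$ for all $t\geq0$, so $d=0$ and $h=2$. Since $\zeta_0$ is transcendental over $K$, its Chow form is
\[
u_{00}^{(1)}+\xi_1^{(1)}u_{01}^{(1)}+\xi_2^{(1)}u_{02}^{(1)},
\]
which has order $1$.
\end{example}

\section{Conclusion}

In this paper, the generic intersection theorem for difference varieties is reduced to one fact: $\zeta^{(k)}$ lies in $L_{k+s}$ and is transcendental over $L_{k+s-1}$. This gives the theorem over an arbitrary ordinary difference field, together with the exact value of $H_\J(t)$ for every $t\geq s$. The automorphisms used to prove this fact also determine the order of the difference Chow form over an inversive field.

Two questions are not treated here. The first is when the intersection stays irreducible after the field $\F\langle\bu\rangle$ is enlarged, which Freitag \cite{Freitag} studied in the differential case. The second is how to express the order of the Chow form by invariants of $\I$ when $\F$ is not inversive.

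\end{document}
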